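\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\T}{\mathcal{T}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\begin{document}

\title{The Bipartite Tur\'an Problem for Long Cycles\\ with Prescribed Minimum Degree and Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Salia, and Zhu determined the maximum number of edges in a $2$-connected bipartite graph with given color-class sizes and no cycle of length at least $2\ell$.
We solve this problem for every prescribed minimum degree $r$ and every connectivity at least two, for all class sizes, and we find all extremal graphs.
For $r\ge3$, new constructions overtake the expected one at an explicit threshold.

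We then show that forbidding the single cycle $C_{2\ell}$ gives the same answer when the smaller class is not too large.
Our range for this is best possible for $r=2$ and all $\ell\ge4$, and for every fixed $r$ and all large $\ell$.
As an application, we settle an Erd\H{o}s-type conjecture of Adamus and Adamus: it is true for $2$-connected graphs and false in general, and we determine the correct bound.
\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,F)$ is the maximum number of edges in an $n$-vertex graph with no copy of $F$.
Among the few bipartite cases that are well understood are paths and the family of all long cycles, both treated by Erd\H{o}s and Gallai~\cite{EG}.
Their extremal graphs for long cycles have cut vertices, and Kopylov~\cite{Kop} found the exact bound for $2$-connected graphs.
Woodall~\cite{Woo} conjectured a refinement in which the minimum degree is also prescribed. This can be proved by Kopylov's method; see Ma and Ning~\cite{MN} for the history and a stability version.

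For bipartite graphs with color classes of sizes $a\le b$, Jackson~\cite{Jac} determined the maximum number of edges when all cycles of length at least $2\ell$ are forbidden.
Caro, Patk\'os, and Tuza~\cite{CPT} asked for connected versions of such results.
Their question on paths was answered by Bonamy, Leclere, and Picavet~\cite{BLP} and by He, Salia, and Zhu~\cite{HSZ}.
The main theorem of~\cite{HSZ} is a bipartite form of Kopylov's theorem: for $b\ge a\ge\ell\ge4$, a $2$-connected bipartite graph with no cycle of length at least $2\ell$ has at most $(\ell-2)b+2(a-\ell+2)$ edges, and the extremal graph is unique.

That graph has many vertices of degree two, so it is natural to pose Woodall's question in this setting.
For minimum degree at least $r$, the expected answer is
\[
f_r:=(\ell-r)b+r(a-\ell+r).
\]
Moon and Moser~\cite{MM} proved this bound for $a=b=\ell$.
A preprint of Dong, Lu, Meng, and Ning~\cite[Theorem~2.1]{DLMN} asserts it for all connected graphs with $a\le2\ell-2r$.
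The constructions below show that this assertion fails, even for $2$-connected graphs.
(The argument there adds a dominating vertex to each class, which can increase the circumference by more than two.)
We determine the true maximum for all values of the parameters.

A second question is whether all long cycles need to be forbidden.
Li and Ning~\cite{LN} proved that Jackson's bound holds for $C_{2\ell}$-free graphs when $a\le2\ell-2$.
Adamus and Adamus~\cite{AA} conjectured the bound $f_r$ for $C_{2\ell}$-free graphs of minimum degree at least $r$ with $a=b\le2\ell-2r$, and proved it for $a=\ell+1$.
We find how large $a$ may be in the $2$-connected problem, and we resolve their conjecture.

\section{Main Results and Structure of the Paper}

We begin with the constructions. Throughout this section, the color classes $A$ and $B$ have sizes $a$ and $b$, where $b\ge a\ge\ell$.

For $1\le r\le\ell/2$, let $B_r(a,b,2\ell)$, or briefly $B_r$, be the graph in which $\ell-r$ vertices of $A$ are joined to all of $B$, and the other vertices of $A$ are joined to one fixed $r$-subset of $B$.
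It is $r$-connected and has $f_r$ edges.
It has a vertex cover of size $\ell$ that meets both classes, so it has no cycle of length at least $2\ell$.

Next let $r\ge3$ and $\ell\ge2r-1$, and put $p=\ell+1-r$.
Take $z\in\{2,r-1\}$ such that $c=(a-p)/(r-z)$ is an integer, and take partitions $A=Z\cup X_0\cup\dots\cup X_c$ and $B=Y_0\cup\dots\cup Y_c$ with
\[
|Z|=z,\qquad |X_0|=p-z,\quad |Y_0|\ge p,\qquad |X_i|=r-z,\quad |Y_i|\ge r\quad(1\le i\le c).
\]
Join each $Y_i$ completely to $Z\cup X_i$.
Let $\T_r$ be the family of all graphs obtained in this way, and put $\T_2=\emptyset$.
Such a graph has minimum degree $r$ and connectivity $z$.
A cycle meets at most $z$ of the sets $X_i\cup Y_i$, so it has at most $p+(z-1)(r-z)=\ell-1$ vertices in $A$.
Let $T_{r,z}$ be the member with $|Y_1|=\dots=|Y_c|=r$. Its number of edges is
\begin{equation}\label{Eq:T}
pb-(p-r)rc=f_r+b-b_z,\quad\text{where}\quad b_z:=r(a-\ell+r)+(\ell+1-2r)rc .
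\end{equation}

Our first theorem describes all graphs with at least $f_r$ edges.

\begin{theorem}\label{Thm:Structure}
Let $r\ge2$ and $b\ge a\ge\ell\ge2r$.
Let $G$ be a $2$-connected $C_{\ge2\ell}$-free bipartite graph with classes of sizes $a$ and $b$, and with $\delta(G)\ge r$.
If $|E(G)|\ge f_r$, then $G\cong B_r$ or $G$ is a spanning subgraph of a member of $\T_r$.
\end{theorem}

The case $r=2$ is the theorem of He, Salia, and Zhu, which our proof does not use.
The conditions on the parameters lose nothing.
If $a<\ell$, then $K_{a,b}$ has no long cycle.
If $\ell=2r-1$, then Lemma~\ref{Lem:Exceptional} shows that the members of $\T_r$ are the only $2$-connected $C_{\ge2\ell}$-free graphs with $a\ge\ell$ and $\delta\ge r$. For smaller $\ell$ it shows that there are none.

The exact extremal numbers follow.

\begin{theorem}\label{Thm:Exact}
Let $2\le\kappa\le r$ and $b\ge a\ge\ell\ge2r$.
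Consider the $\kappa$-connected $C_{\ge2\ell}$-free bipartite graphs with classes of sizes $a$ and $b$ and minimum degree at least $r$.
\begin{itemize}
\item[(i)] If $\kappa=r$, the maximum number of edges is $f_r$, and only $B_r$ attains it.
\item[(ii)] If $\kappa<r$, let $z=2$ when $\kappa=2$ and $r-2$ divides $a-\ell+1$, and let $z=r-1$ otherwise.
The maximum number of edges is
\[
f_r+\max\{0,\,b-b_z\}.
\]
The extremal graphs are exactly $B_r$ when $b\le b_z$ and $T_{r,z}$ when $b\ge b_z$.
\end{itemize}
\end{theorem}

For example, for $r=3$, $a=\ell=6$, and $b=16$, the graph $T_{3,2}$ has $58$ edges, while $f_3=57$.

Our third theorem forbids only one cycle length. Put
\[
a_0:=\ell-r+r\floor{\frac{\ell-1}{2}}+\begin{cases}1&\text{if $\ell$ is even},\\0&\text{if $\ell$ is odd}.\end{cases}
\]

\begin{theorem}\label{Thm:Single}
For every $r\ge2$ there is an $\ell_0(r)$, with $\ell_0(2)=4$, such that Theorems~\ref{Thm:Structure} and~\ref{Thm:Exact} remain true with ``$C_{2\ell}$-free'' in place of ``$C_{\ge2\ell}$-free'' whenever
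\begin{itemize}
\item[(i)] $a\le2\ell-2r+1$, or
\item[(ii)] $a\le a_0$ and $\ell\ge\ell_0(r)$.
\end{itemize}
Conversely, let $\ell\ge\ell_0(r)$ and $a>a_0$. Then for all large $b$, some $2$-connected $C_{2\ell}$-free bipartite graph with these class sizes and minimum degree $r$ exceeds the maximum in Theorem~\ref{Thm:Exact}.
\end{theorem}

In particular, the bound of~\cite{HSZ} holds for $C_{2\ell}$-free graphs and all $b\ge a$ if and only if $a\le2\ell-3$.
For $r\ge3$ we do not estimate $\ell_0(r)$, and we do not determine the best range of $a$ when $\ell<\ell_0(r)$.

Subsection~\ref{Sub:Overview} outlines the proofs and Subsection~\ref{Sub:Tools} collects the tools.
Subsection~\ref{Sub:Exceptional} shows how the family $\T_r$ arises.
Theorems~\ref{Thm:Structure} and~\ref{Thm:Exact} are proved in Subsection~\ref{Sub:Long}, and Theorem~\ref{Thm:Single} in Subsection~\ref{Sub:Single}.
Section~\ref{Sec:Applications} treats the conjecture of Adamus and Adamus.

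\subsection{Overview of the Proof Strategy}\label{Sub:Overview}

As in~\cite{HSZ}, we combine Kopylov's method~\cite{Kop} with a lemma of Jackson~\cite{Jac}.
We allow different degree thresholds in the two classes, which reduces the upper bound to the case where the degeneracy and the minimum degree add up to at least $\ell+1$.
In that case every longest path starting in the core is extremal for Jackson's lemma, and P\'osa rotations of these paths determine the whole graph.

For Theorem~\ref{Thm:Single}, we study a shortest cycle of length greater than $2\ell$.
In range (i), such a cycle forces edge density at most one half.
In range (ii), we find a dense subgraph containing paths of almost all lengths up to $2\ell$, and a long path attached to it.
Short cuts across this path would create a $C_{2\ell}$, so its vertices have many distinct neighbors. Counting them gives $a>a_0$.

\subsection{Notions and Tools}\label{Sub:Tools}

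Graphs are finite and simple, $e(G)=|E(G)|$, and the length of a path is its number of edges.
We write $X,Y$ for the color classes $A,B$ in either order, and we often identify a subgraph with its vertex set.
The number of neighbors of $v$ in $H$ is $d_H(v)$.
The \emph{$p$-core} of $G$ is its largest subgraph of minimum degree at least $p$, and the \emph{degeneracy} of $G$ is the largest $p$ for which this core is nonempty.
A $C_{\ge2\ell}$-free bipartite graph is \emph{saturated} if adding any edge between its classes creates a cycle of length at least $2\ell$.
Since $f_r-f_{r+1}=(b-a)+(\ell-2r-1)$, we have
\begin{equation}\label{Eq:Monotone}
f_1>f_2>\dots>f_{\floor{\ell/2}} .
\end{equation}

We use the following standard form of Menger's theorem (see~\cite{Per}).
Let $S$ and $T$ be disjoint sets of at least two vertices in a $2$-connected graph, and let $Q$ be an $S$--$T$ path. Then there are two disjoint $S$--$T$ paths whose ends include those of $Q$.
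The same holds for $S=\{x\}$, with the two paths sharing only $x$.

A bipartite graph is \emph{$(s,t)$-degenerate} if its vertices can be ordered so that each vertex of $A$ has at most $s$ earlier neighbors and each vertex of $B$ has at most $t$.
Equivalently, it has no nonempty subgraph in which all degrees in $A$ exceed $s$ and all degrees in $B$ exceed $t$.

\begin{lemma}\label{Lem:Degenerate}
If $G$ is $(s,t)$-degenerate, $|A|\ge t$, and $|B|\ge s$, then $e(G)\le s|A|+t|B|-st$.
If equality holds, then $G$ is built from $K_{t,s}$ by adding vertices one at a time, with degree $s$ for vertices of $A$ and degree $t$ for vertices of $B$.
\end{lemma}

\begin{proof}
Let $A'$ consist of the first $t$ vertices of $A$, and $B'$ of the first $s$ vertices of $B$.
A vertex of $A'$ has no more earlier neighbors than there are earlier vertices in $B'$, and symmetrically.
So these $s+t$ vertices have at most $st$ earlier neighbors in total, which gives the bound.
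In the case of equality, each other vertex has exactly $s$ or $t$ earlier neighbors. It therefore comes after all of $A'\cup B'$, and this set spans $st$ edges.
\end{proof}

The inequalities in the next lemma are due to Jackson~\cite{Jac} for maximal paths, and appear in~\cite{DLMN} for arbitrary paths.
The equality case with $z=2$ is described in~\cite{HSZ}.
We also need the case $z>2$, so we give a full proof.

\begin{lemma}\label{Lem:Jackson}
Let $G$ be a $2$-connected $C_{\ge2\ell}$-free bipartite graph, and let $P$ be a path with at least $2\ell$ vertices and with ends $u,v$.
Then $d_P(u)+d_P(v)$ is at most $\ell$ if $u,v$ lie in different classes, and at most $\ell+1$ otherwise.

Suppose the sum is $\ell+1$. Write $P=y_0x_1y_1\dots x_ny_n$ and $g=n-\ell+1\ge1$, and let $U$ and $W$ be the sets of neighbors of $y_0$ and $y_n$ on $P$.
Let $I_1,\dots,I_z$ be the runs of $U$, that is, its maximal subsets with consecutive indices, in their order on $P$.
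Then $z\ge2$, $(z-2)(g-1)=0$, and $x_n\notin U$.
Moreover, $W$ consists of the last vertices of the runs, together with all $x_i\notin U$ except the $g$ that immediately precede each of $I_2,\dots,I_z$.
\end{lemma}

\begin{proof}
Write $P=v_1\dots v_m$ and $d=d_P(v_1)+d_P(v_m)$.
Let $v_i$ be the last neighbor of $v_1$ on $P$, and $v_j$ the first neighbor of $v_m$.

Suppose $i\le j$, and put $L=\{v_1,\dots,v_i\}$ and $R=\{v_j,\dots,v_m\}$.
For $h<i$, let $v_{h'}$ be the first neighbor of $v_1$ after $v_h$.
The path $v_h\dots v_1v_{h'}\dots v_i$ contains all neighbors of $v_1$ on $P$, so its length is at least $2d_P(v_1)-2$.
The symmetric statement holds in $R$.
If $i<j$, take two disjoint $L$--$R$ paths whose ends include $v_i$ and $v_j$.
If $i=j$, take a path from $L-v_i$ to $R-v_i$ in $G-v_i$.
Either way we obtain a cycle of length greater than $2d-4$, so $d\le\ell$.

Suppose now $i>j$. If $m$ is even, choose $j'<i'$ with $v_1v_{i'},v_mv_{j'}\in E(G)$ and $i'-j'$ minimal.
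The predecessors of the neighbors of $v_1$ on $P$ are distinct from the neighbors of $v_m$, since no cycle spans $V(P)$.
These $d$ vertices lie in one class, and all except $v_{i'-1}$ lie on the cycle $v_1\dots v_{j'}v_m\dots v_{i'}v_1$. Hence $d\le\ell$.

If $m$ is odd, use the notation of the statement.
A \emph{gap} is a set $\{x_{j'+1},\dots,x_{i'-1}\}$ disjoint from $U\cup W$, where $j'<i'$, $x_{j'}\in W$, and $x_{i'}\in U$.
The cycle $y_0\dots x_{j'}y_n\dots x_{i'}y_0$ shows that every gap has at least $g$ vertices.
In particular, $x_h\in W$ implies $x_{h+1}\notin U$.
Let $k\ge1$ be the number of gaps.
There is a gap between any two vertices of $U\cap W$, so
\[
d=|U\cup W|+|U\cap W|\le(n-kg)+(k+1)=\ell+1-(k-1)(g-1).
\]
If $d=\ell+1$, then every gap has exactly $g$ vertices, every other $x_h$ lies in $U\cup W$, and $|U\cap W|=k+1$.
The vertex $x_h$ preceding a run is in neither $U$ nor $W$, so the gaps are exactly the sets of $g$ vertices preceding $I_2,\dots,I_z$. Thus $z=k+1$.
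Each vertex of $U\cap W$ is the last vertex of a run, so $U\cap W$ consists of all $z$ of these.
Finally, $x_n\in U$ would give a cycle of length $2n\ge2\ell$.
\end{proof}

The following is Kopylov's argument, adapted to two color classes.

\begin{lemma}\label{Lem:Cores}
Let $G$ be $2$-connected and saturated, and let $H,H'$ be induced subgraphs.
Suppose that, for all $u\in H$ and $v\in H'$, the sum $d_H(u)+d_{H'}(v)$ is at least $\ell+1$ when $u,v$ lie in different classes and at least $\ell+2$ otherwise.
Then every vertex of $H$ is adjacent to every vertex of $H'$ in the other class.
\end{lemma}

\begin{proof}
Otherwise, by saturation, some path on at least $2\ell$ vertices starts in $H$ and ends in $H'$.
A longest such path contains all neighbors in $H$ of its first vertex and all neighbors in $H'$ of its last vertex. This contradicts Lemma~\ref{Lem:Jackson}.
\end{proof}

\section{Proofs of the Main Results}

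\subsection{The Exceptional Graphs}\label{Sub:Exceptional}

\begin{lemma}\label{Lem:Exceptional}
Let $p\ge q\ge2$ and $p+q=\ell+1$.
Let $G$ be a $2$-connected $C_{\ge2\ell}$-free bipartite graph with both classes of size at least $\ell$, with $\delta(G)\ge q$, and with degeneracy at least $p$.
Then $q\ge3$, the classes have different sizes, and $G$ is a spanning subgraph of a member of $\T_q$.
\end{lemma}

\begin{proof}
We may assume that $G$ is saturated. Let $H$ be its $p$-core.
If $p=q$, then $H=G$. If $p>q$, then $H$ is complete bipartite by Lemma~\ref{Lem:Cores}.
Some vertex of $H$ has a non-neighbor in the other class, since otherwise $H=G$ would contain $K_{\ell,\ell}$.
Hence some path on at least $2\ell$ vertices starts in $H$.

Call a longest path starting in $H$ \emph{good}.
A good path contains all neighbors in $H$ of its first vertex and all neighbors of its last vertex, so it attains equality in Lemma~\ref{Lem:Jackson}.
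In the notation of that lemma, $U=N_H(y_0)$ has size $p$ and $W=N(y_n)$ has size $q$.
Let $X$ be the class of the vertices $x_i$. Let $s_i$ be the last vertex of $I_i$, and let $Z=\{s_1,\dots,s_z\}$.
The \emph{tail} of the path is its part after $s_z$.

\begin{claim}\label{Cl:Tail}
If $R$ is the tail of a good path, then every vertex of $R\cap Y$ has neighborhood $W$, and $W=Z\cup(R\cap X)$. In particular, $|R\cap X|=q-z$.
\end{claim}

\begin{proof}
Let $y_i\in R$ with $i<n$. Then $x_i\in W$, so $y_0\dots x_iy_n\dots y_i$ is a good path.
It differs from the original one only in the order of the tail, so Lemma~\ref{Lem:Jackson} gives $N(y_i)=W$.
Suppose that $x_j\in W$ lies outside $Z\cup R$. By the same lemma, $x_{j-1}\in W$.
In the cycle $y_0\dots s_zy_0$, replace $y_{j-1}$ by $R$. The new cycle contains all of $x_1,\dots,x_n$, a contradiction.
\end{proof}

Fix a good path $P$. Let $M_0$ be its part before $s_1$, let $M_i$ be its part strictly between $I_i$ and $I_{i+1}$ for $1\le i<z$, and let $M_z$ be its tail.

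\begin{claim}\label{Cl:Blocks}
We have $g=q-z$, and we may assume that $P=M_0s_1M_1\dots s_zM_z$ and that each $M_i\cap Y$ is completely joined to $Z\cup(M_i\cap X)$.
For $i\ge1$ we have $|M_i\cap X|=g$, and the vertices of $M_i\cap Y$ have no further neighbors.
\end{claim}

\begin{proof}
Let $1\le i<z$. By Lemma~\ref{Lem:Jackson} and Claim~\ref{Cl:Tail}, $|M_i\cap X|=g$.
Follow $P$ to $s_i$, pass to $y_n$, and traverse the rest of $P$ backwards.
This good path $P_i$ also has $z$ runs, and its tail is $M_i$.
By Claim~\ref{Cl:Tail}, $g=q-z$ and all vertices of $M_i\cap Y$ have degree $q$.

We may assume that $M_0\cap Y$ is completely joined to $U$.
If $p=q$, this is Claim~\ref{Cl:Tail} for the reverse of $P$.
If $p>q$, then $U=H\cap X$, and $H\cap Y$ avoids $M_1,\dots,M_z$ because its vertices have degree at least $p$.
We may therefore replace the other $p-z+1$ vertices of $P\cap Y$ by distinct vertices of $H\cap Y$.

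Suppose that a run $I_i$ with $i\ge2$ contains two vertices $x_j,x_{j+1}$.
In the cycle $s_1\dots y_ns_1$, replace $y_j$ by $M_0$. The new cycle contains $x_1,\dots,x_n$, a contradiction.
So $I_i=\{s_i\}$ for $i\ge2$. Hence $P_i$ has the same set $Z$ as $P$, and Claim~\ref{Cl:Tail} applied to $P_i$ completes the proof.
\end{proof}

The paths $M_0,\dots,M_z$ lie in distinct components of $G-Z$.
Otherwise two of them are joined by a path internally disjoint from $P$.
Every vertex of $M_i$ starts a path in $G[M_i]$ that covers $M_i\cap X$ and ends in $Y$.
So we can merge the two into one path, and link the resulting $z$ paths through $Z$ into a cycle containing $x_1,\dots,x_n$, a contradiction.
Let $D_i$ be the component containing $M_i$.

\begin{claim}\label{Cl:Components}
The component $D_0$ has $p-z$ vertices in $X$, and every other component of $G-Z$ has $q-z$.
\end{claim}

\begin{proof}
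By Claim~\ref{Cl:Blocks}, the path stays good if we permute $M_1,\dots,M_z$, the vertices of $Z$, or the vertices of some $M_i\cap X$.
Let $i\ge1$, and let $x\in M_i\cap X$ have a neighbor $y\notin P$.
Rearrange $P$ so that $x=x_n$, and replace $y_n$ by $y$.
Claim~\ref{Cl:Tail} gives $N(y)=Z\cup(M_i\cap X)$. It follows that $D_i\cap X=M_i\cap X$.

Let $D$ be a component disjoint from $P$. It contains a neighbor $y$ of a vertex of $Z$, say of $s_z$.
Within $D$, vertices of $Y$ have degree at least $g$ and vertices of $X$ have degree greater than $g$.
So $D$ contains a path of length $2g$ starting at $y$.
Using it in place of $M_z$ gives a good path, and the preceding arguments show that $|D\cap X|=g$.

If $p=q$, the statement on $D_0$ follows by reversing $P$.
Let $p>q$, and suppose that $D_0$ contains a vertex $x\in X\setminus U$.
Note that $H-Z\subseteq D_0$.
By Menger's theorem, $x$ lies on a path $Q$ that has both ends in $H$, at least one of them outside $Z$, and no internal vertex in $H$.
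The graph $H$ is complete bipartite and $|H\cap Y|\ge|U\setminus Z|+2$.
Hence $Q$ extends within $H$ to a path that joins two vertices of $Z$, contains $U\setminus Z$, and has its interior in $D_0$.
Close this path using $M_1,\dots,M_{z-1}$ and the rest of $Z$.
Since $n=p+zg$, the cycle has at least $p+1+(z-1)g=n-g+1=\ell$ vertices in $X$, a contradiction.
\end{proof}

Now $q=z+g\ge3$, and $(z-2)(g-1)=0$ means that $z\in\{2,q-1\}$.
Every component of $G-Z$ has at least $q$ vertices in $Y$, and $D_0$ has at least $p$.
Hence $|X|<|Y|$, and $G$ is a spanning subgraph of a member of $\T_q$.
\end{proof}

\subsection{Bipartite Graphs Without Long Cycles}\label{Sub:Long}

Two lemmas handle the cases of equality.

\begin{lemma}\label{Lem:Unique}
Let $2\le s\le\ell/2$, and let $G$ be $C_{2\ell}$-free with $|X|,|Y|\ge\ell$.
Suppose that $\ell-s$ vertices of $X$ are joined to all of $Y$, and the others have degree at least $s$.
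Then these other vertices all have the same neighborhood, and it has size $s$.
\end{lemma}

\begin{proof}
If not, then after deleting edges we find among them vertices $x_1,\dots,x_s$ of degree $s$, with some $y^*\in N(x_1)\setminus N(x_s)$.
Start with $Y$ as a family of one-vertex paths, and use $x_1,\dots,x_s$ in turn to join two paths at their ends.
To see that this is possible, mark one end of each path before step $i$. Then $i-1$ vertices of $Y$ are unmarked, so $x_i$ has two marked neighbors if $i<s$.
We use $y^*$ in the first step, so it can be left unmarked in the last step, and then $x_s$ also has two marked neighbors.

We end with at least $\ell-s$ paths, of which at most $s\le\ell-s$ are nontrivial.
Choose $\ell-s$ of them, including the nontrivial ones, and link them through the $\ell-s$ vertices joined to all of $Y$. This gives a $C_{2\ell}$.
\end{proof}

\begin{lemma}\label{Lem:Tight}
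Let $s=\floor{\ell/2}\ge2$, $t=\ceil{\ell/2}$, and $b\ge a\ge\ell$.
If $G$ is $(s,t)$-degenerate and $C_{\ge2\ell}$-free, and $e(G)=f_s$, then $G\cong B_s$.
\end{lemma}

\begin{proof}
We first show when a cycle can be extended.

\begin{claim}\label{Cl:Extend}
Let $C$ be a longest cycle of a bipartite graph, of length $2m$, with $X\setminus C=\{x\}$ and $|Y|>m$.
Suppose that each vertex of $Y\setminus C$ has at least $\tau$ neighbors on $C$, where $2\tau>m$, $d(x)\ge2$, and $d(x)+\tau\ge m+1$.
Then $d(x)+\tau=m+1$, and $N(x)$ consists of consecutive vertices of $C\cap Y$. The $d(x)-1$ vertices of $X$ between them have no neighbor outside $C$.
\end{claim}

\begin{proof}
Suppose that $x$ has two neighbors $y,y'\notin C$. As $2\tau>m$, they are adjacent to two consecutive vertices of $C\cap X$, and the path $yxy'$ lengthens $C$.
Suppose that $x$ has exactly one neighbor $y\notin C$. At least $\min\{m,d(x)\}>m-\tau$ vertices are next to a neighbor of $x$ along $C$. One of them is adjacent to $y$, and again $C$ can be lengthened.
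Thus $N(x)\subseteq C$.

Let $N^+$ and $N^-$ be the sets of successors and predecessors of $N(x)$ on $C$, and let $y\in Y\setminus C$.
If $y$ is adjacent to $u^+$ and $v^+$ for distinct $u,v\in N(x)$, then replacing the edges $uu^+,vv^+$ by the paths $uxv$ and $u^+yv^+$ lengthens $C$.
So $y$ has at most one neighbor in $N^+$, and likewise in $N^-$.
Hence $d(x)+\tau=m+1$, and $y$ is adjacent to every vertex of $C\cap X$ outside $N^+\cap N^-$.
The set $N^+\setminus N^-$ is nonempty because $d(x)<m$. So it is a single vertex, and this is the only neighbor of $y$ in $N^+$. The claim follows.
\end{proof}

Call a graph \emph{tight} if it attains equality in Lemma~\ref{Lem:Degenerate} for our $s,t$. Thus $G$ is tight.
Tight graphs are $2$-connected, with degrees at least $s$ in $A$ and at least $t$ in $B$.

A tight graph whose smaller class has at most $\ell-1$ vertices has a cycle covering that class.
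Indeed, this holds for $K_{t,s}$, and it could only be lost when a vertex $x$ is added to a strictly smaller class, of size $m\le\ell-2$.
Claim~\ref{Cl:Extend} with $\tau=\ell-d(x)$ would then give $m=\ell-1$.

We now use induction on $a+b$.
We may assume that some $x\in A$ has degree $s$.
If $s=t$, take the last vertex of the ordering. Here the statement is symmetric in the classes, so we may rename them and drop the assumption $a\le b$.
If $s<t$ and there is no such $x$, then $\delta(G)\ge t$, and Lemma~\ref{Lem:Exceptional} with $p=q=t$ gives $e(G)\le tb<f_s$.

The graph $G-x$ is tight. By Lemma~\ref{Lem:Unique}, it suffices to find $t$ vertices of $A$ joined to all of $B$.
If $|A|>\ell$, they exist by induction.
If $|A|=\ell$, take a cycle $C$ covering $A-x$ in $G-x$, and apply Claim~\ref{Cl:Extend} with $\tau=t$.
Each of the $s-1$ vertices $x'$ between the neighbors of $x$ can be replaced on $C$ by $x$.
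Applying the claim to the new cycle gives $d(x')=s$.
So $s$ vertices of $A$ have degree $s$, and the other $t$ have total degree $e(G)-s^2=t|B|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Structure}]
We may assume that $G$ is saturated, since a spanning subgraph of $B_r$ with at least $f_r$ edges is $B_r$ itself.
Let $p$ be the degeneracy of $G$.
A bipartite graph of minimum degree $p\ge2$ has a cycle of length at least $2p$, so $q:=\ell+1-p\ge2$.

\textbf{Case 1.} $\delta(G)\ge q$.

Then $p\ge q$, and $G$ is a spanning subgraph of a member of $\T_q$ by Lemma~\ref{Lem:Exceptional}.
Hence $r\le\delta(G)\le q$ and $f_r\le e(G)\le pb<f_{q-1}$. By~\eqref{Eq:Monotone}, $q=r$.

\textbf{Case 2.} $p\le q$.

Let $s=\floor{\ell/2}$ and $t=\ceil{\ell/2}$. We claim that $G$ is $(s,t)$-degenerate or $(t,s)$-degenerate.
This is clear if $p\le s$, so let $p=t$ and $\ell=2t-1$.
If the claim fails, then $G$ has a nonempty induced subgraph $H$ with degrees at least $t$ in $A$ and at least $t+1$ in $B$, and another one, $H'$, with the roles of the classes reversed.
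By Lemma~\ref{Lem:Cores}, $H\cap A$ is completely joined to $H'\cap B$.
This gives a $K_{t+1,t+1}$, contradicting $p=t$.

Lemma~\ref{Lem:Degenerate} now bounds $e(G)$ by $f_s$ or by $f_s-(t-s)(b-a)$, respectively.
By~\eqref{Eq:Monotone}, $r=s$ and $e(G)=f_s$. Moreover $G$ is $(s,t)$-degenerate, after renaming the classes if $a=b$.
Lemma~\ref{Lem:Tight} gives $G\cong B_r$.

\textbf{Case 3.} $p>q>\delta(G)$.

Here $r\le q-1$, so $f_{q-1}\le f_r$.
By Lemma~\ref{Lem:Cores}, the $p$-core $H$ is complete bipartite. As $p$ is the degeneracy, we may write $|H\cap X|=p$ and $|H\cap Y|=d\ge p$.

Suppose $d=p$. By Lemma~\ref{Lem:Cores}, every vertex of the $(q+1)$-core has $p$ neighbors in $H$, so this core equals $H$.
We can thus reach $H$ by deleting vertices of degree at most $q$, starting with one of degree less than $q$. This gives the contradiction
\[
e(G)<p^2+q(a+b-2p)=f_{q-1}-(p-q)(b-p)+(a-p)\le f_{q-1}.
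\]

So $d>p$. Let $H'\supseteq H$ be the largest subgraph with degrees at least $q$ in $X$ and at least $q+1$ in $Y$.
Lemma~\ref{Lem:Cores} applies to $H$ and $H'$, and as before $H'=H$. Therefore
\[
e(G)\le pd+q(|Y|-d)+(q-1)(|X|-p)\le p|Y|+(q-1)(|X|-p)\le f_{q-1}\le f_r .
\]
Equality holds throughout, so $d=|Y|=b$ and $r=q-1=\ell-p$. Lemma~\ref{Lem:Unique} gives $G\cong B_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Exact}]
The graph $B_r$ satisfies the conditions, so Theorem~\ref{Thm:Structure} applies to every extremal graph.
A member of $\T_r$ has a $\kappa$-connected spanning subgraph only if $z\ge\kappa$. This proves (i).

For (ii), recall that $p=\ell+1-r>r$. So $T_{r,z}$ is the unique member with the most edges for a given $z$.
The stated $z$ is the admissible value that minimizes $c$, and hence $b_z$.
Finally, $b_z\ge r^2+rc+(p-r-1)\ge p+rc$, so $T_{r,z}$ exists whenever $b\ge b_z$. The result follows from~\eqref{Eq:T}.
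\end{proof}

\subsection{Bipartite Graphs Without a Cycle of Given Length}\label{Sub:Single}

We must show that, in ranges (i) and (ii), a $2$-connected $C_{2\ell}$-free graph with $\delta(G)\ge r$ and $e(G)\ge f_r$ has no cycle longer than $2\ell$.
In the next lemma we count edges on and off a cycle separately, as Bondy~\cite{Bon} and Li and Ning~\cite{LN} do.
Its Hamiltonian case is due to Entringer and Schmeichel~\cite{ES}.

\begin{lemma}\label{Lem:Dense}
Let $G$ be bipartite with classes of sizes $a\le b$, where $a\le2m-4$.
If $G$ contains $C_{2m}$ but not $C_{2m-2}$, then $e(G)\le\varphi(a,b):=a^2/2+\floor{a/2}(b-a)$.
\end{lemma}

\begin{proof}
Identify the vertices of a $2m$-cycle $C$ with $\mathbb Z_{2m}$, and note that $m\ge4$.
For odd $d$ with $3\le d\le2m-3$, the pairs $\{i,i+d\}$ and $\{i+2,i+d+2\}$ are not both edges, as they would give a cycle omitting just $i+1$ and $i+d+1$ from $C$.
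For $d\in\{3,2m-3\}$, neither is an edge. So $V(C)$ spans at most $2m+(m-4)m/2=m^2/2$ edges.
For $u\notin C$, let $N_u$ be its set of neighbors on $C$. Then $N_u\cap(N_u+4)=\emptyset$, so $|N_u|\le m/2$.
This settles the case $a=m$.

Let $a>m$, and use induction on $a+b$.
Let $D=G-V(C)$, with classes $A',B'$ of sizes $a'=a-m$ and $b'=b-m$.
We have $\varphi(a,b)=\varphi(a,b-1)+\floor{a/2}$ for $b>a$, and $\varphi(a,a)\ge\varphi(a-1,a)+a/2$.
So we may assume that all vertices of $B'$, and also those of $A'$ if $a=b$, have degree at least $(a+1)/2$.
Each such vertex has more than $a'/2$ neighbors in $D$, and at least $(a+1)/2-a'>2$ neighbors on $C$.

We find two such vertices $u,v$, and integers $k\ge1$ and $\lambda\in\{1,2\}$, such that $D$ contains $u$--$v$ paths of lengths $\lambda,\lambda+2,\dots,\lambda+2k-2$ and
\begin{equation}\label{Eq:Sum}
|N_u|+|N_v|\ge m+1-k .
\end{equation}
If $a=b$ and $D$ is complete bipartite, take $u\in A'$, $v\in B'$, $k=a'$, and $\lambda=1$.
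Otherwise $b'\ge2$. Take $u,v\in B'$ with the smallest number $k$ of common neighbors in $D$, and let $\lambda=2$.
Then $1\le k<b'$, and any sequence of at most $k+1$ distinct vertices of $B'$ can be linked greedily into a path.
Also $d_D(u)+d_D(v)\le a'+k$, which gives~\eqref{Eq:Sum}.

Each of these path lengths $L$ is at most $2m-8$.
The set $N_v$ avoids $N_u\pm(L+4)$, since otherwise we could replace an arc of $C$ of length $L+4$ by a path of length $L+2$.

Let $k\ge2$. As $|N_u|\ge3$ and $N_u\cap(N_u+4)=\emptyset$, we have $|N_u+\{0,2\}|\ge|N_u|+2$.
The set $N_u+\{0,2,\dots,2k-2\}$ is not a whole class of $C$, because $N_v\ne\emptyset$. So each further shift adds an element, and this set has size at least $|N_u|+k$.
Hence $|N_u|+|N_v|\le m-k$, contradicting~\eqref{Eq:Sum}.

Let $k=1$. Then $|N_u|=|N_v|=m/2$, so $N_u+8=N_u$.
Both sets $N_u\pm(\lambda+4)$ are the complement of $N_v$ in its class, so $N_u+2\lambda=N_u$.
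This gives $N_u+4=N_u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Single}(i)]
Let $2m$ be the length of a shortest cycle longer than $2\ell$.
Then $G$ has no $C_{2m-2}$, and $a\le2\ell-2\le2m-4$.
Since $\floor{a/2}\le\ell-r$ and $0\le a-\ell\le\ell-r$, Lemma~\ref{Lem:Dense} gives
\begin{equation}\label{Eq:Phi}
f_r-e(G)\ge\ell a-r(\ell-r)-\frac{a^2}{2}=\frac{r^2+(\ell-r)^2-(a-\ell)^2}{2}>0,
\end{equation}
a contradiction.
\end{proof}

Range (ii) needs two more lemmas.
The first combines two standard devices: passing to a highly connected piece, and adjusting lengths with a fan.

\begin{lemma}\label{Lem:Flexible}
Fix $\gamma>0$ and let $\ell$ be large.
Let $F$ be a nonempty bipartite graph with $|A|\le\ell/\gamma$, $|B|\le\ell^3$, and $\delta(F)\ge\gamma\ell$.
Then $F$ has a $2$-connected induced subgraph $H$ with $d_H(v)\ge d_F(v)-\sqrt\ell$ for all $v\in H$, in which any two distinct vertices are joined by paths of every length of the appropriate parity between $\sqrt\ell$ and $2\delta(H)-\sqrt\ell$.
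\end{lemma}

\begin{proof}
While there is a separating set of at most $\ell^{1/3}$ vertices, delete it and keep the component with the fewest vertices in $A$.
Each step at least halves this class and lowers degrees by at most $\ell^{1/3}$. So the process stops after $O(1)$ steps, at a graph $H$.
After deleting at most $\ell^{1/3}$ further vertices, $H$ remains connected with minimum degree at least $\gamma\ell/2$.
Its diameter is then $O(1)$, since vertices of $B$ at distance at least four have disjoint neighborhoods.

Fix distinct $u,v\in H$, and let $w=\lfloor\ell^{1/4}\rfloor$.
In $H-\{u,v\}$, choose $x\in A$ and a set $N$ of $\floor{\gamma\ell/2}$ neighbors of $x$.
The subgraph of $H$ between $N$ and $A\setminus\{x,u,v\}$ has $O(\ell)$ vertices and $\Omega(\ell^2)$ edges, so it contains a path $y_0x_1y_1\dots x_wy_w$ with all $y_i\in N$.
Join $u$ to $x$ by a path of bounded length that avoids this path and $v$. Let $J$ be the set of vertices used.
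Using the edges $xy_i$, we find $u$--$y_0$ paths in $H[J]$ of lengths $\lambda,\lambda+2,\dots,\lambda+2w$, where $\lambda=O(1)$.

In $H-J$, each vertex of $B$ is adjacent to a constant fraction of $A$. So $O(\log\ell)$ greedily chosen vertices of $A$ dominate $B$ there.
Extend them to a connected set $S\ni v$ of size $O(\log\ell)$ in $H-J$.

Given a target length $L$, let $L'\in\{L-w,L-w-1\}$ be even.
Since $2\le L'\le2(\delta(H)-|J|-|S|)-2$, we can greedily build a path of length $L'$ from $y_0$ that otherwise avoids $J\cup S$.
Continue it through $S$ to $v$.
We obtain $u$--$v$ paths of lengths $L'+\mu+2i$ for $0\le i\le w$, where $0\le\mu=O(\log\ell)$. One of these lengths is $L$.
\end{proof}

An \emph{$S$-ear} is a path with two distinct ends in $S$ and no internal vertex in $S$.

\begin{lemma}\label{Lem:Ear}
Let $Q$ be a shortest $S$-ear among those of length at least $\lambda>0$.
Let its \emph{middle} $R$ consist of the vertices at distance at least $\lambda+10$ along $Q$ from both ends, and let $u\in R$.
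Then $u$ is at distance greater than $6$ from $S$ in $G$. Every vertex of $Q$ within distance $6$ of $u$ in $G$ is at the same distance from $u$ along $Q$.
\end{lemma}

\begin{proof}
Split a path of length at most $6$ from $u$ at its vertices in $Q\cup S$, and consider the pieces in order.
A piece cannot end in $S\setminus Q$, and it cannot be shorter than the part of $Q$ between its ends.
In either case we would obtain a shorter ear that contains one of the two parts into which the first vertex of the piece divides $Q$. That ear would still have length at least $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Single}(ii)]
For $r=2$ we have $a_0=2\ell-3$, so (i) applies.
Fix $r\ge3$, and suppose there is a sequence of counterexamples $G$ with $\ell\to\infty$. Asymptotic notation refers to this sequence.
We have $a\le a_0\le(1+r/2)\ell$ and $e(G)\ge f_r\ge(\ell-r)b$.
Let $C$ be a shortest cycle longer than $2\ell$, of length $2m=2(\ell+t)$. No cycle has length between $2\ell$ and $2m-2$.

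Let $p$ be the degeneracy of $G$, and let $\eta=1/(10r)$. Then $p>(\frac12+\eta)\ell$.
Otherwise Lemma~\ref{Lem:Degenerate} gives $(\ell-r)b\le(\frac12+\eta)\ell(a+b)-\ell^2/4$. As $b\ge a$, this implies $\ell^2/4\le(2\eta\ell+r)a$, which is false.

\begin{claim}\label{Cl:H}
The graph $G-V(C)$ has a $2$-connected subgraph $H$ with $\delta(H)\ge p-o(\ell)$ that has the path property of Lemma~\ref{Lem:Flexible}.
\end{claim}

\begin{proof}
A vertex outside $C$ has no two neighbors that bound an arc of $C$ of length $4,6,\dots,2t+2$.
So any two consecutive arcs between its neighbors have total length at least $2t+6$. Hence it has at most $2m/(t+3)\le(\ell+1)/2$ neighbors on $C$.

Next, let $y_0,y_n$ be vertices of one class at distance at most $2t$ along $C$, and let $y_0x_1y_1\dots x_ny_n$ be the complementary arc. Then $\ell\le n<m$.
The sets $\{i:y_0x_i\in E(G)\}$ and $\{i+1:y_nx_i\in E(G)\}$ are disjoint, since there is no $C_{2n}$.
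Both avoid $\{2,\dots,n-\ell+2\}$, since the corresponding chords of $C$ would create cycles of length between $2\ell$ and $2m-2$.
Both lie in $\{1,\dots,n+1\}$, so $d_C(y_0)+d_C(y_n)\le\ell$.
Thus each class of $C$ has at most $m/(t+1)\le(\ell+1)/2$ vertices with more than $\ell/2$ neighbors on $C$. It follows that $G[V(C)]$ has degeneracy at most $(\ell+1)/2$.

In the $p$-core, keep all vertices of $A$ and $p$ neighbors of each. These induce a subgraph $F$ with $\delta(F)\ge p$ and $O(\ell^2)$ vertices.
By the above, $F-V(C)$ is nonempty and has minimum degree at least $\eta\ell/2$. Let $H_1$ be the subgraph that Lemma~\ref{Lem:Flexible} provides.

Let $k=\lfloor\ell^{1/4}\rfloor$, and let $\sigma$ be even with $\sqrt\ell+4\le\sigma\le\sqrt\ell+6$. Identify $C$ with $\mathbb Z_{2m}$.
If $u_1,\dots,u_k$ are distinct vertices in one class of $H_1$, then the sets $(N(u_i)\cap C)-i\sigma$ are pairwise disjoint.
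Otherwise a $u_i$--$u_j$ path of length $(j-i)\sigma-4$ in $H_1$ would yield a $C_{2m-2}$.
So at most $2k$ vertices of $H_1$ have more than $m/k=o(\ell)$ neighbors on $C$.
Deleting them leaves minimum degree at least $p-o(\ell)$. Now apply Lemma~\ref{Lem:Flexible} again.
\end{proof}

Put $\lambda=2\ell-2\delta(H)+\sqrt\ell$, and note that $\lambda<\ell$.
No $H$-ear has length between $\lambda$ and $2\ell-\sqrt\ell$, as it could be closed in $H$ to a $C_{2\ell}$.
Edges of $H$ are ears, so $\lambda>1$ and $p\le\ell+o(\ell)$.
Two disjoint $H$--$C$ paths and the longer arc of $C$ between them form an ear of length greater than $\ell$.
Let $Q$ be a shortest $H$-ear of length at least $\lambda$.
Its length exceeds $2\ell-\sqrt\ell$, so its middle $R$ has at least $4p-2\ell-o(\ell)$ vertices.

In each class take every second vertex of $R$, and choose $r$ neighbors of each vertex taken. Let $T$ be the set of chosen neighbors.
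By Lemma~\ref{Lem:Ear}, no vertex is chosen twice, $T$ avoids $H$, and every vertex of $G$ has at most $2r$ neighbors in $T$. In particular,
\begin{equation}\label{Eq:SizeT}
|T\cap A|,\ |T\cap B|\ge r(p-\ell/2)-o(\ell).
\end{equation}

\begin{claim}\label{Cl:p}
We have $p=(1+o(1))\ell$.
\end{claim}

\begin{proof}
Both classes of $G-T$ have at least $p-o(\ell)$ vertices. Adding $o(\ell)$ isolated vertices and using Lemma~\ref{Lem:Degenerate}, we get
\[
(\ell-r)b\le e(G)\le p(a+b-|T|-p)+o(\ell^2)+2r(a+b).
\]
With $\xi=p/\ell$, $\alpha=a/\ell$, and $\beta=b/\ell$, this gives $(1-\xi-o(1))\beta\le\xi\bigl(\alpha+r-(2r+1)\xi\bigr)$.
Suppose that $\xi$ stays below a constant less than $1$ along a subsequence.
Then we may replace $\beta$ by $\alpha$. Using $\xi>1/2$ and $\alpha\le1+r/2$, we obtain
\[
(2r+1)\xi^2-(2r+2)\xi+1+r/2\le o(1).
\]
The minimum of the left side is $r/(4r+2)>0$, a contradiction.
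\end{proof}

For $S\subseteq A$, the \emph{weight} of an $S$-ear is its number of internal vertices in $A$.

\begin{claim}\label{Cl:S}
There is a set $S\subseteq A$ of size $\ell-r+1$ such that some $S$-ear has weight at least $r-1$, and every such ear has weight at least $\ell-1$.
\end{claim}

\begin{proof}
By~\eqref{Eq:SizeT} and Claim~\ref{Cl:p}, the set $A'=A\setminus T$ has size $(1+o(1))\ell$, and all but $o(\ell)$ of its vertices lie in $H$.
Let $B'$ be the set of vertices of $B$ with a neighbor in $H$.
By Lemma~\ref{Lem:Ear}, $B'$ avoids $T$ and has no neighbor in $T$.
The vertices of $B\setminus B'$ have degree $o(\ell)$, and there are at least $3\ell/2-o(\ell)$ of them.
Hence $G'=G[A'\cup B']$ has at least $(\ell-r)|B'|+\ell^2$ edges.

If $G'$ were $(2\ell,\ell-r)$-degenerate, it would have at most $(\ell-r)|B'|+o(\ell^2)$ edges.
This follows from Lemma~\ref{Lem:Degenerate}, or from $e(G')\le|A'||B'|$ if a class is too small for that lemma.
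So $G'$ has a nonempty subgraph $K$ with degrees greater than $2\ell$ in $A$ and greater than $\ell-r$ in $B$.
Fix $y^*\in K\cap B$, and let $S$ consist of $\ell-r+1$ of its neighbors in $K$.

The set $S$ lies within distance two of $H$, so it avoids $R$. Also $|S\cap H|\ge2$.
Joining the ends of $Q$ to $S$ by disjoint paths in $H$, we find an $S$-ear that contains $R$. Its weight is at least $r-1$.

Define a graph $\Gamma$ on $S$ by joining two vertices if they have at least $\ell$ common neighbors.
Each $x\in S$ has $2\ell$ neighbors in $K$, each of which misses $o(\ell)$ vertices of $A'$. So $x$ has $o(\ell)$ non-neighbors in $\Gamma$.
Hence any two vertices of $\Gamma$ are joined by paths with any number of vertices from $3$ to $|S|$.
Indeed, paths with at most $\ell/2$ vertices can be built greedily, and from then on any unused vertex can be inserted between two consecutive ones.

Consider an $S$-ear of weight $j$ with $r-1\le j\le\ell-2$.
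If $j\le\ell-3$, or if its ends are adjacent in $\Gamma$, join the ends by a path of $\Gamma$ on $\ell-j$ vertices. Choosing unused common neighbors greedily then gives a $C_{2\ell}$.
In the remaining case $j=\ell-2$, and $y^*$ lies on the ear, since otherwise it closes a $C_{2\ell}$.
Take the longer part of the ear from $y^*$ to an end $v$, and extend it from $y^*$ to a $\Gamma$-neighbor of $v$.
This ear has weight between $r-1$ and $\ell-2$, and its ends are adjacent in $\Gamma$, which we have just excluded.
\end{proof}

Let $Q^*=x_0y_1x_1\dots x_jy_{j+1}x_{j+1}$ be a shortest $S$-ear of weight at least $r-1$, that is, of length at least $2r$.
Then $j\ge\ell-1$, and its middle $R^*$ contains all but $O(1)$ of its vertices.

\begin{claim}\label{Cl:Long}
Every cycle that contains all but at most $2r$ edges of $Q^*$, and at most one vertex outside $Q^*$, is longer than $2\ell$.
\end{claim}

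\begin{proof}
We use Lemma~\ref{Lem:Ear} throughout.
For $y_i\in R^*$ with $i$ of a fixed parity, the sets $N(y_i)$ are disjoint subsets of $A\setminus S$, and $|A\setminus S|\le r\ell/2$.
So all but $O(1)$ of the $y_i$ have degree exactly $r$, and all but $O(1)$ vertices of $A\setminus S$ have a neighbor $y_i\in R^*$ of each parity.
Each of the latter vertices lies in a \emph{layer} $L_i=N(y_i)\cap N(y_{i+1})$ with $y_i,y_{i+1}\in R^*$.
Any vertex is within distance three of only $O(1)$ vertices of $R^*$.
Hence, for all but $O(1)$ indices $i$, the vertices $y_{i-1},y_i,y_{i+1}$ lie in $R^*$ and have degree $r$, and every vertex of $A$ within distance three of $y_i$ lies in a layer.

Fix such an $i$. As $r\ge3$, the vertex $y_i$ has a neighbor $w\notin Q^*$. It lies in $L_{i-1}$ or $L_i$, and by symmetry we may assume $w\in L_i$.
Its only neighbors on $Q^*$ are $y_i$ and $y_{i+1}$, so it has a neighbor $y\notin Q^*$.
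All neighbors of $y$ lie in layers.
If they meet $L_h$ and $L_{h'}$ with $h<h'$, then $y_h$ and $y_{h'+1}$ are within distance four, so $h'=h+1$.
Thus $N(y)$ is contained in $N(y_i)$ or $N(y_{i+1})$, and equals that set because $d(y)\ge r$.
In particular $yx_i\in E(G)$, and the edge $y_ix_i$ can be replaced by the path $y_iwyx_i$.

Detours for indices that differ by at least three are disjoint, so there are $\Omega(\ell)$ disjoint detours.
A cycle as in the claim has length at least $2\ell-2r$, and it can use all but $O(1)$ of them.
If its length were at most $2\ell$, we could raise it to exactly $2\ell$.
\end{proof}

By the minimality of $Q^*$, no $y_i$ with $2\le i\le j$ has a neighbor in $S\setminus Q^*$.
For the same reason, every chord of $Q^*$ bypasses all but at most $2r$ of its edges. By Claim~\ref{Cl:Long}, each chord therefore closes a cycle longer than $2\ell$.
Call $y_i$ \emph{special} if $i\in\{1,j+1\}$ or $y_i$ is an end of a chord.
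Let $y_h$ be the last special vertex with $h\le j/2$, and let $y_{h'}$ be the next special vertex.

We show that $h'-h\ge\ell-1$. This is clear if $h=1$ and $h'=j+1$.
If $h>1$, there is a chord $y_hx_g$ with $g-h\ge\ell$, and we are done if $g\le h'$.
If $h'\le j$, there is a chord $x_{g'}y_{h'}$ with $h'-g'>\ell$, and we are done if $g'\ge h-1$.
In the only remaining case, both chords exist, $g>h'$, and $g'<h-1$.
Then $x_0\dots x_{g'}y_{h'}\dots y_hx_g\dots x_{j+1}$ is a shorter ear of weight at least $r-1$, a contradiction.

So $y_{h+1},\dots,y_{h+\ell-2}$ are not special, and they have no neighbors in $S$.
Suppose that two nonconsecutive vertices of this list have a common neighbor $w$. Then $w\notin Q^*\cup S$.
By minimality, the path through $w$ bypasses all but at most $2r$ edges of $Q^*$. It closes a cycle shorter than $2\ell$, contradicting Claim~\ref{Cl:Long}.

Hence the $\floor{(\ell-1)/2}$ vertices $y_{h+1},y_{h+3},\dots$ of the list have disjoint neighborhoods in $A\setminus S$.
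If $\ell$ is even, then $x_{h+\ell-2}$ is a further vertex of $A\setminus S$.
Since $|S|=\ell-r+1$, we get $a\ge a_0+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{Thm:Single}]
Let $p=\ell+1-r$. Take disjoint sets $X_0,\dots,X_\ell\subseteq A$ and $Y_1,\dots,Y_\ell\subseteq B$, of size $1$ for odd indices and of size $r-1$ for even indices.
Add $a-a_0-1$ further vertices to $X_2$, and join each $Y_i$ completely to $X_{i-1}\cup X_i$.
Exactly $p$ vertices of $A$ lie outside $X_1\cup\dots\cup X_{\ell-1}$. Join them to all vertices of $B$ outside $Y_1\cup\dots\cup Y_\ell$.
For large $b$, this graph is $2$-connected and has minimum degree $r$.

Deleting the edges between $Y_i$ and $X_i$ for odd $i$ leaves components that these edges join in a ring.
A cycle using one of these edges uses them all. It then meets each of $X_0,\dots,X_\ell$, so it is longer than $2\ell$.
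Any other cycle lies in one component.
Each small component has $r$ vertices in $B$.
The large one has at most $p+1$ vertices in $A$, and for $r=2$ only $p$ of them lie on its cycles.
So the graph is $C_{2\ell}$-free.

It has at least $pb-(p-r)r\ceil{\ell/2}$ edges, which exceeds $f_r$ for large $b$.
For $r\ge3$ and large $\ell$, it also exceeds~\eqref{Eq:T}, because $c\ge r\floor{(\ell-1)/2}/(r-2)>\ceil{\ell/2}$.
\end{proof}

\section{An Application of the Main Theorems}\label{Sec:Applications}

Let $k\ge0$, $r\ge1$, and $n\ge2k+2r$.
Adamus and Adamus~\cite{AA} conjectured that a bipartite graph with $n$ vertices in each class, minimum degree at least $r$, and more than $n(n-k-r)+r(k+r)$ edges contains $C_{2n-2k}$.
The next theorem shows that this is true precisely when $r=1$ or $k<r$, and that it is always true for $2$-connected graphs.

\begin{theorem}\label{Thm:Adamus}
Let $k\ge0$, $r\ge1$, and $n\ge2k+2r$.
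The maximum number of edges in a $C_{2n-2k}$-free bipartite graph with $n$ vertices in each class and minimum degree at least $r$ is
\[
n(n-k-r)+r(k+r)+(r-1)\max\{0,\,k+1-r\}.
\]
If the graph is $2$-connected, it has at most $n(n-k-r)+r(k+r)$ edges.
\end{theorem}

We use Jackson's theorem~\cite{Jac}: if $2\le\ell\le a\le b$ and $a\le2\ell-2$, then a $C_{\ge2\ell}$-free bipartite graph with classes of sizes $a$ and $b$ has at most $(\ell-1)(b-1)+a$ edges.

\begin{proof}
Put $\ell=n-k$ and $a=b=n$. Then $n\le2\ell-2r$ and $f_r=n(n-k-r)+r(k+r)$.
The graph $B_r$ has $f_r$ edges.
For $k\ge r$, take $K_{n+1-r,\,\ell-1}$ and $K_{r,\,k+1}$, and identify one vertex from the first class of each.
The resulting graph is balanced and $C_{2\ell}$-free, has minimum degree at least $r$, and has $f_r+(r-1)(k+1-r)$ edges.

Now let $G$ satisfy the conditions of the theorem.
If $G$ has a cycle longer than $2\ell$, then $e(G)<f_r$ by~\eqref{Eq:Phi}, whose proof uses neither connectivity nor $r\ge2$.
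So let $G$ be $C_{\ge2\ell}$-free. For $r=1$, Jackson's theorem gives $e(G)\le f_1$.
Let $r\ge2$. If $G$ is $2$-connected, then $e(G)\le f_r$ by Theorem~\ref{Thm:Structure}, since no member of $\T_r$ is balanced.

Otherwise $G$ is the union of two graphs $G_1,G_2$ that share one vertex, say in $A$, and whose class sizes satisfy $a_1+a_2=n+1$, $b_1+b_2=n$, and $a_i,b_i\ge r$.

Suppose that one of them, say $G_1$, has both classes of size at least $\ell$.
Let $\mu\le\nu$ be the numbers $n-a_1$ and $n-b_1$. Then $r-1\le\mu\le\nu\le k<\ell$, and Jackson's theorem gives
\begin{align*}
e(G)&\le(\ell-1)(n-\mu-1)+(n-\nu)+(\mu+1)\nu\\
&=\ell n-(\ell-1)-\mu(\ell-1-\nu)\le f_r+(r-1)(k-r).
\end{align*}

Suppose instead that each $G_i$ has a class of size at most $\ell-1$. We have
\[
e(G)\le a_1b_1+a_2b_2=\tfrac12\bigl(n(n+1)+(a_1-a_2)(b_1-b_2)\bigr).
\]
If the last product is positive, we may assume $a_1>a_2$ and $b_1>b_2$.
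It is then at most $(n+1-2r)(2\ell-2-n)$ if $b_1\le\ell-1$, and at most $(2\ell-3-n)(n-2r)$ if $a_1\le\ell-1$.
The first of these bounds is nonnegative and is the larger one, so it holds in all cases. Substituting it gives
\[
e(G)\le(n+1-r)(\ell-1)+r(k+1)=f_r+(r-1)(k+1-r).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} J.~Adamus and L.~Adamus. Ore and Erd\H{o}s type conditions for long cycles in balanced bipartite graphs. \emph{Discrete Math. Theor. Comput. Sci.}, 11(2):57--70, 2009.

\bibitem{BLP} M.~Bonamy, T.~Leclere, and T.~Picavet. Bipartite Tur\'an number of paths and other trees. Preprint, 2025.

\bibitem{Bon} J.~A. Bondy. Large cycles in graphs. \emph{Discrete Math.}, 1:121--132, 1971.

\bibitem{CPT} Y.~Caro, B.~Patk\'os, and Zs.~Tuza. Bipartite Tur\'an number of trees. Preprint, 2025.

\bibitem{DLMN} C.~Dong, M.~Lu, J.~Meng, and B.~Ning. The generalized Tur\'an number of long cycles in graphs and bipartite graphs. arXiv:2406.17371, 2024.

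\bibitem{ES} R.~C. Entringer and E.~F. Schmeichel. Edge conditions and cycle structure in bipartite graphs. \emph{Ars Combin.}, 26:229--232, 1988.

\bibitem{EG} P.~Erd\H{o}s and T.~Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem{HSZ} Z.~He, N.~Salia, and X.~Zhu. The connected bipartite Tur\'an problem for long cycles and paths. arXiv:2511.07913, 2025.

\bibitem{Jac} B.~Jackson. Long cycles in bipartite graphs. \emph{J. Combin. Theory Ser. B}, 38:118--131, 1985.

\bibitem{Kop} G.~N. Kopylov. Maximal paths and cycles in a graph. \emph{Dokl. Akad. Nauk SSSR}, 234:19--21, 1977.

\bibitem{LN} B.~Li and B.~Ning. Exact bipartite Tur\'an numbers of large even cycles. \emph{J. Graph Theory}, 97:642--656, 2021.

\bibitem{MN} J.~Ma and B.~Ning. Stability results on the circumference of a graph. \emph{Combinatorica}, 40:105--147, 2020.

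\bibitem{MM} J.~Moon and L.~Moser. On Hamiltonian bipartite graphs. \emph{Israel J. Math.}, 1:163--165, 1963.

\bibitem{Per} H.~Perfect. Applications of Menger's graph theorem. \emph{J. Math. Anal. Appl.}, 22:96--111, 1968.

\bibitem{Woo} D.~R. Woodall. Maximal circuits of graphs I. \emph{Acta Math. Acad. Sci. Hungar.}, 28:77--80, 1976.

\end{thebibliography}

\end{document}
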